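\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\T}{\mathsf T}
\newcommand{\Y}{\mathsf Y}
\newcommand{\cY}{\check{\mathsf Y}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\title{Positive isomorphisms for $\beta$-Dyson's Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lupu extended the Brydges-Fr\"ohlich-Spencer-Dynkin isomorphism to $\beta$-Dyson's Brownian motion for $\beta\geq 0$, using a measure on Brownian paths that is defined by a recursion and is a priori signed. We prove the isomorphism with an explicit positive measure, for every number $n$ of particles and every $\beta>-2/n$. The threshold $-2/n$ is sharp. Positivity comes from writing the generator in Saito's flat coordinates. It yields an identity in law and correlation inequalities, and it extends to trees. We also expand Lupu's polynomials as sums over maps, which answers one of his questions. For $n=3$ and $\beta>1$ we construct an eigenvalue field on every electrical network whose cycles share a vertex.
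\end{abstract}

\maketitle

\section{Introduction}

An isomorphism theorem describes the square of a Gaussian free field (GFF) through the time that a symmetric Markov process spends at each point. Two such theorems concern us here. That of Le Jan \cite{LeJan} identifies half the square with the occupation field of a Poisson ensemble of loops. That of Brydges, Fr\"ohlich, Spencer and Dynkin \cite{BFS,Dynkin} says that inserting a product of values of the field into an expectation amounts to adding the occupation field of independent paths. The measure on these paths is positive, which is what made the identity a source of correlation inequalities in \cite{BFS}.

Lupu \cite{Lupu} found versions of both theorems for the $\beta$-Dyson's Brownian motion $\lambda$ with $n$ particles, started from $0$, for $\beta\geq 0$. With $p_q$ the $q$-th power sum, his main identity is
\begin{equation}\label{Eq Lupu}
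\Big\langle\prod_{k=1}^{m}p_{\nu_k}(\lambda(x_k))\,F\big(\tfrac12p_2(\lambda)\big)\Big\rangle
=\int\big\langle F\big(\tfrac12p_2(\lambda)+L(\Upsilon)\big)\big\rangle\,\mu^{\nu,x_1,\dots,x_m}(d\Upsilon),
\end{equation}
where $\Upsilon$ is a family of Brownian paths and $L(\Upsilon)$ is its local time. The measure is built from a recursively defined polynomial $P_\nu$. For $\beta>2$ the recursion has terms of both signs, and it is noted in \cite[Section~4.4]{Lupu} that the measure may be signed.

Our main result, Theorem \ref{Thm main}, is that \eqref{Eq Lupu} holds with an explicit \emph{positive} measure, for all $n$ and all $\beta>-2/n$. This is the whole range in which the Gaussian beta ensemble exists. The threshold is also exact for positivity itself: for real $\beta$, the images of Lupu's measures under $L$ are all positive if and only if $\beta\geq-2/n$. The isomorphism thus becomes an identity in law. We allow any initial condition and identify a cone of initial conditions for which positivity persists. We also show that all joint cumulants of the variables $p_{\nu_k}(\lambda(x_k))$ are non-negative and non-decreasing in $\beta$.

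The proof replaces the power sums by the flat coordinates of Saito, Yano and Sekiguchi \cite{SYS}, in which the generator has non-negative coefficients precisely when $\beta\geq-2/n$. Its second order coefficients are expressed by the potential of a Frobenius manifold \cite{Dubrovin}, and their positivity is essentially the $\mathfrak{sl}_2$ formula of Pandharipande, Pixton and Zvonkine \cite[Theorem~2]{PPZ}. We give a short direct proof. The values of $\beta$ at which the first order coefficients vanish appear in the work of Feigin and Silantyev \cite{FS}. Semigroups preserving a cone of polynomials were used for Griffiths inequalities by Herbst \cite{Herbst}.

Next we answer \cite[Question~5.3]{Lupu} by writing $P_\nu$ as a sum over maps on surfaces, for every $\beta$ (Theorem \ref{Thm maps}). For $\beta\in\{1,2,4\}$ such expansions come from matrix integrals \cite{LupuTopo}. For one-point moments they are due to La Croix \cite{LaCroix}, whose measure of non-orientability we adapt; see also \cite{Xu}. As in \cite{GXZ}, we compute joint moments with Dunkl operators.

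Finally we turn to electrical networks. The positive isomorphism holds on every tree. On graphs with cycles, \cite{Lupu} constructs a field for general $\beta$ only when $n=2$. We construct one for $n=3$ and $\beta>1$, provided some vertex lies on all the cycles. This last result is partial, and there we do not prove positivity.

Section \ref{Sec BM} recalls the path measures and the polynomials $P_\nu$. Section \ref{Sec Dyson} sets up the process for $\beta>-2/n$. In Section \ref{Sec flat} we compute the generator in flat coordinates. Section \ref{Sec iso} contains the isomorphism and the topological expansion, and Section \ref{Sec graph} treats networks.

\section{Path measures for 1D Brownian motion}\label{Sec BM}

We follow \cite[Section~2]{Lupu}, where the standard facts below are discussed. Given a finite family $\Upsilon$ of Brownian paths, $L(\Upsilon)$ is the sum of their occupation densities. Let $0\leq x<y$. Restrict the law of the Brownian bridge from $y$ to $y$ of duration $s$ to the paths that avoid $x$, and integrate against $(2\pi s)^{-1/2}ds$. This gives a measure $\mu^{y,y}_{>x}$ of mass $2(y-x)$. Let $\check\mu^{x,y}$ be the law of the time reversal of a Brownian motion started at $y$ and stopped at $x$.

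For two signed measures on families of paths, write $\mu\simeq\mu'$ if they have the same image under $L$. This relation is compatible with sums and tensor products. Cutting a path at its first and last visits to $x$ gives, for $0<x<y$,
\begin{equation}\label{Eq cut}
\mu^{y,y}_{>0}\simeq\mu^{y,y}_{>x}+\mu^{x,x}_{>0}\otimes\check\mu^{x,y}\otimes\check\mu^{x,y}.
\end{equation}

For a finitely supported positive measure $\chi$ on $(0,+\infty)$, set $F_\chi(\ell)=\exp(-\int\ell\,d\chi)$. The integrals of the $F_\chi$ determine a finite signed measure on non-negative continuous functions. Let $\phi=\xi+\sqrt2\,W$, with $\xi\in\R$ and $W$ a standard Brownian motion. Biasing by $F_\chi(\phi^2/2)$ turns $\phi$ into the GFF of $\frac12\frac{d^2}{dx^2}-\chi$ with boundary value $\xi$. By the Markov property and the Feynman-Kac formula, the conditional law of $\phi(y)$ given $\phi(x)$ is then $\mathcal N(r\phi(x),g)$, where
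\begin{equation}\label{Eq FK}
g=\int F_\chi(L(\gamma))\,\mu^{y,y}_{>x}(d\gamma),\qquad
r=\int F_\chi(L(\gamma))\,\check\mu^{x,y}(d\gamma).
\end{equation}
For $\xi=0$, Le Jan's isomorphism shows that the Brownian loop soup $\mathcal L^\alpha_{\R_+}$ of intensity $\alpha$ satisfies
\begin{equation}\label{Eq soup}
\E\big[F_\chi(L(\mathcal L^\alpha_{\R_+}))\big]=\E\big[F_\chi(\phi^2/2)\big]^{2\alpha}.
\end{equation}

Let $\nu=(\nu_1,\dots,\nu_m)$ be positive integers with even sum $|\nu|$. The polynomial $P_\nu$ has variables $(\Y_{kk})_{1\leq k\leq m}$ and $(\cY_{k-1\,k})_{2\leq k\leq m}$. By \cite[Definition~4.7, Proposition~4.9, Definition~4.10]{Lupu}, it has the following two properties, which characterize it.
\begin{itemize}
\item[(P1)] Its coefficients are polynomials in $\beta$. For $\beta\geq0$ and $0<x_1<\dots<x_m$, its value at $\Y_{kk}=2x_k$, $\cY_{k-1\,k}=1$ is $\langle\prod_kp_{\nu_k}(\lambda(x_k))\rangle$.
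\item[(P2)] Each monomial $A$ satisfies $\deg_{\cY_{k-1\,k}}A+2\sum_{l\geq k}\deg_{\Y_{ll}}A=\sum_{l\geq k}\nu_l$ for $2\leq k\leq m$.
\end{itemize}
The measure $\mu^{\nu,x_1,\dots,x_m}$ in \eqref{Eq Lupu} is obtained by substituting $\mu^{x_k,x_k}_{>0}$ for $\Y_{kk}$ and $\check\mu^{x_{k-1},x_k}$ for $\cY_{k-1\,k}$. It makes sense for every real $\beta$.

\section{$\beta$-Dyson's Brownian motion for $\beta>-2/n$}\label{Sec Dyson}

Fix $n\geq2$ and put $\theta=\beta/2$ and $d=n+n(n-1)\theta$. Let $\cS$ be the algebra of real symmetric polynomials in $\lambda_1,\dots,\lambda_n$, and let $\cW=\{\lambda_1\geq\dots\geq\lambda_n\}$. On $\cS$ define
\[
H=\frac12\sum_j\partial_j^2+\theta\sum_{i<j}\frac{\partial_i-\partial_j}{\lambda_i-\lambda_j},
\qquad\Gamma(f,h)=\sum_j\partial_jf\,\partial_jh.
\]
Then $H$ lowers the degree by $2$, $Hp_2=d$, and $H(fh)=fHh+hHf+\Gamma(f,h)$. The process of \cite{Lupu} has generator $2H$. For $\beta>-2/n$ the function $\prod_{i<j}|\lambda_i-\lambda_j|^\beta e^{-p_2(\lambda)/2}$ is integrable (see \cite[Section~3]{Lupu}). After normalization it defines the Gaussian beta ensemble G$\beta$E, whose expectation we denote by $\langle\cdot\rangle_{\beta,n}$.

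A standard Dirichlet form argument provides the transition kernels.

\begin{prop}\label{Prop kernel}
Let $\beta>-2/n$. For $s\geq0$ and $\xi\in\cW$ there is a unique probability measure $\T_s(\xi,\cdot)$ on $\cW$ that integrates every $f\in\cS$ to $(e^{sH}f)(\xi)$. Moreover:
\begin{enumerate}
\item $(\T_s)$ is the semigroup of a continuous Markov process, and multiplication by $\rho\geq0$ sends $\T_s(\xi,\cdot)$ to $\T_{\rho^2s}(\rho\xi,\cdot)$.
\item $\T_1(0,\cdot)$ is the ordered G$\beta$E. It is reversible for the kernels $\xi\mapsto\T_{1-\rho^2}(\rho\xi,\cdot)$, $\rho\in[0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $Hp_2^k=k(d+2k-2)p_2^{k-1}$, we have $e^{sH}p_2^k\leq(p_2+s(d+2k))^k$. A measure with the prescribed moments therefore integrates $e^{\varepsilon p_2}$ for some $\varepsilon>0$. Its symmetrization is determined by its moments, which gives uniqueness.

Let $\mathcal A=2H-\lambda\cdot\nabla$. For $f,h\in\cS$,
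\[
\langle f\mathcal Ah\rangle_{\beta,n}=-\langle\Gamma(f,h)\rangle_{\beta,n}.
\]
This is an integration by parts for $\beta>1$, and it extends by analyticity in $\beta$. Hence the form $\langle\Gamma(\cdot,\cdot)\rangle_{\beta,n}$ on $\cS$ is closable.

Let $\varphi$ be smooth and symmetric, with $\varphi$ and $\nabla\varphi$ of polynomial growth. Then $\varphi$ is a limit of elements of $\cS$ in the norm $\langle\varphi^2+|\nabla\varphi|^2\rangle_{\beta,n}^{1/2}$. Indeed, a cut-off reduces this to compactly supported functions, and Fourier inversion reduces it to the functions $e^{iy\cdot\lambda}$. The Taylor series of these converge in this norm because of the Gaussian tails, and one symmetrizes at the end. The class of such $\varphi$ is dense in $L^2$ and stable under composition with smooth contractions. So the closure is a Dirichlet form and its semigroup is Markovian \cite[Theorems~3.1.1 and~1.4.1]{FOT}.

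Since $\mathcal A$ does not increase the degree, this semigroup acts on $\cS$ as $e^{u\mathcal A}$. It fixes the constants and so is given, almost everywhere, by probability kernels. From $[\lambda\cdot\nabla,H]=-2H$ we get $\mathcal A=-e^{-H}(\lambda\cdot\nabla)e^H$, whence
\begin{equation}\label{Eq Mehler}
(e^{u\mathcal A}f)(\xi)=(e^{(1-\rho^2)H}f)(\rho\xi),\qquad\rho=e^{-u}.
\end{equation}
Thus $\T_s(\xi,\cdot)$ exists for $0<s<1$ and almost every $\xi$. Dilations give all $s>0$. The moments are locally bounded in $\xi$, so weak limits give all $\xi$. Uniqueness yields weak continuity in $\xi$, the semigroup property and the scaling. Point (2) follows from \eqref{Eq Mehler}, the symmetry of the semigroup, and the limit $u\to\infty$.

Finally, $H(f-f(\xi))^4$ vanishes at $\xi$. So $\int(f-f(\xi))^4\,d\T_s(\xi,\cdot)$ is $s^2$ times a polynomial in $(s,\xi)$. Kolmogorov's criterion applied to $p_1,\dots,p_n$ gives continuous paths.
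\end{proof}

By \emph{$\beta$-Dyson's Brownian motion} we mean the continuous process $(\lambda(x))_{x\geq0}$ with transition kernel $\T_{2(y-x)}$ from $x$ to $y$. For $\beta\geq0$, It\^o's formula and uniqueness show that it is the usual one. We write $\langle\cdot\rangle^\xi$ for its expectation when $\lambda(0)=\xi$. This section also applies to $n=1$, where $d=1$ and $\T_s(\xi,\cdot)=\mathcal N(\xi,s)$. We call this the \emph{scalar} case.

\begin{lemma}\label{Lem tilt}
Let $\tau\geq0$ and $\kappa=(1+\tau s)^{-1}$. Then
\[
e^{-\tau p_2(\lambda)/2}\,\T_s(\xi,d\lambda)=\kappa^{d/2}e^{-\tau\kappa p_2(\xi)/2}\,\T_{\kappa s}(\kappa\xi,d\lambda).
\]
\end{lemma}

\begin{proof}
It suffices to compare the integrals of $f\in\cS$. On the right we get $uv$, where $u=\kappa^{d/2}e^{-\tau\kappa p_2(\xi)/2}$ and $v=(e^{\kappa sH}f)(\kappa\xi)$. Using $\partial_s\kappa=-\tau\kappa^2$ and $\partial_s(\kappa s)=\kappa^2$, one finds
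\[
\partial_su=Hu,\qquad\partial_sv=Hv-\tau\kappa\,\xi\cdot\nabla v,\qquad\Gamma(u,v)=-\tau\kappa u\,\xi\cdot\nabla v.
\]
So $\partial_s(uv)=H(uv)$. The coefficient of $\tau^k$ in $uv$ is a polynomial in $(s,\xi)$ solving the same equation, hence it equals $e^{sH}(f(-p_2/2)^k)/k!$. This is also the coefficient on the left. Both sides are analytic in $\tau$ near $[0,+\infty)$.
\end{proof}

Consider a finite rooted tree. For a vertex $x$ other than the root, let $\bar x$ be its parent and let $g_x,r_x\geq0$. The \emph{chain} with parameters $(g,r)$ started from $\xi$ takes the value $\xi$ at the root, and $\lambda(x)$ is drawn from $\T_{g_x}(r_x\lambda(\bar x),\cdot)$, independently in different branches. Let $f_x\in\cS$ be homogeneous of degree $\nu_x$. For non-negative integers $\ba=(a_x)$ define, starting from the leaves,
\begin{equation}\label{Eq coef}
\Psi_x=\frac{H^{a_x}}{a_x!}\Big(f_x\prod_{\bar y=x}\Psi_y\Big),\qquad
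c_\ba=\prod_{\bar x=\text{root}}\Psi_x,\qquad
b_x=\sum_{y\succeq x}(\nu_y-2a_y).
\end{equation}
The last sum runs over $x$ and its descendants. The polynomial $\Psi_x$ is homogeneous of degree $b_x$, so $c_\ba=0$ unless all $b_x\geq0$.

\begin{lemma}\label{Lem chain}
Chains have the following properties.
\begin{enumerate}
\item $\E\big[\prod_xf_x(\lambda(x))\big]=\sum_\ba c_\ba(\xi)\prod_xg_x^{a_x}r_x^{b_x}$.
\item Biasing by $\exp(-\frac12\sum_x\chi_xp_2(\lambda(x)))$, with $\chi_x\geq0$, gives a chain started from $\xi$ whose parameters do not depend on $\beta,n,\xi$. For $\xi=0$ the normalizing constant is the $d$-th power of the scalar one.
\item A step $(g,r)$ followed by a step $(g',r')$ is a step $(g'+r'^2g,rr')$. For $\xi=0$ and given $\beta,n$, the law of $(\lambda(x),\lambda(y))$ depends only on the covariance matrix of the corresponding scalar pair.
\end{enumerate}
\end{lemma}

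\begin{proof}
For (1), integrate from the leaves and expand each $e^{g_xH}$.

For (2), define from the leaves $\tau_x=\chi_x+\sum_{\bar y=x}\tau_y\kappa_yr_y^2$ and $\kappa_x=(1+\tau_xg_x)^{-1}$. By Lemma \ref{Lem tilt} the new parameters are $(\kappa_xg_x,\kappa_xr_x)$, and for $\xi=0$ the constant is $\prod_x\kappa_x^{d/2}$.

The first claim in (3) is Proposition \ref{Prop kernel}(1). For the second, let $v_x$ be the scalar variance at $x$. If $v_x=0$ then $\lambda(x)=0$. On the other vertices, $\lambda(x)/\sqrt{v_x}$ is stationary with the reversible kernels of Proposition \ref{Prop kernel}(2), and different components are independent. Along the path from $x$ to $y$ the parameters $\rho$ multiply, and their product is the scalar correlation.
\end{proof}

\section{The generator in flat coordinates}\label{Sec flat}

In this section $\beta$ is any real number. Let $\Pi(z)=\prod_j(z-\lambda_j)$, and let $w=\Pi(z)^{1/n}=z+O(1)$ near $z=\infty$. Expand the inverse function as
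\[
z(w)=w+\sum_{k\geq1}t_kw^{1-k}.
\]
We write $[z^k]$ for the coefficient of $z^k$ in an expansion at infinity. A change of variables and an integration by parts in a residue give
\begin{equation}\label{Eq t}
t_1=\frac{p_1}n,\qquad t_{a+1}=-\frac1a[z^{-1}]\,\Pi(z)^{a/n}\quad(a\geq1).
\end{equation}
Since $\Pi^{a/n}=z^a\exp(-\frac an\sum_kp_kz^{-k}/k)$, the polynomial $t_k$ is homogeneous of degree $k$ and equals $p_k/(nk)$ plus a polynomial in $p_1,\dots,p_{k-1}$. So $t_1,\dots,t_n$ freely generate $\cS$. These are the \emph{flat coordinates}. Let $\cC\subset\cS$ be the cone of polynomials in $t_1,\dots,t_n$ with non-negative coefficients.

For a sequence $\bk=(k_1,\dots,k_l)$ of integers $k_i\geq2$, let $l(\bk)=l$ and $t_\bk=t_{k_1}\cdots t_{k_l}$, and put
\[
N_\bk(a)=[q^a]\prod_{i=1}^l(q+q^2+\dots+q^{k_i-1}).
\]
Let $I_j$ be the set of such sequences with sum $j$ and all entries at most $n$. The set $I_0$ consists of the empty sequence.

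\begin{prop}\label{Prop flat}
We have $Ht_1=0$, $\Gamma(t_1,t_1)=1/n$ and $\Gamma(t_1,t_k)=0$ for $k\geq2$. For $1\leq a,b\leq n-1$,
\begin{align}
\Gamma(t_{a+1},t_{b+1})&=\frac{a+b}n\sum_{\bk\in I_{a+b}}\frac{N_\bk(a)-N_\bk(n)}{l(\bk)}\,t_\bk,\label{Eq Gamma}\\
Ht_{a+1}&=\frac{n-a}4\Big(\beta+\frac{2a}n\Big)\sum_{\bk\in I_{a-1}}t_\bk\prod_i(k_i-1).\label{Eq Ht}
\end{align}
All the differences $N_\bk(a)-N_\bk(n)$ in \eqref{Eq Gamma} are non-negative.
\end{prop}

\begin{proof}
\emph{Step 1: gradients.} Since $\Pi'dz/\Pi=n\,dw/w$, every polynomial $R$ satisfies
\begin{equation}\label{Eq trace}
\sum_jR(\lambda_j)=n\,[w^0]\,R(z(w)).
\end{equation}
Let $\Phi_a(\zeta)=[z^{-1}]\big(w(z)^a/(z-\zeta)\big)$. This is the Faber polynomial, that is, the polynomial part of $\Pi^{a/n}$. Differentiating \eqref{Eq t} gives $\partial_jt_{a+1}=\Phi_a(\lambda_j)/n$.

Define the Grunsky coefficients $\omega_{ab}=\omega_{ba}$ by
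\[
\sum_{a,b\geq1}\omega_{ab}w^{-a}v^{-b}=-\log\frac{z(w)-z(v)}{w-v}=-\log\Big(1-\sum_{i,j\geq1}t_{i+j}w^{-i}v^{-j}\Big).
\]
Passing to the variable $w$ in the definition of $\Phi_a$ shows that $\log((z(w)-\zeta)/w)=-\sum_{a\geq1}\Phi_a(\zeta)w^{-a}/a$. Taking $\zeta=z(v)$, we get the classical identity
\begin{equation}\label{Eq Faber}
\Phi_a(z(v))=v^a+a\sum_{b\geq1}\omega_{ab}v^{-b}.
\end{equation}
By \eqref{Eq trace} and \eqref{Eq Faber}, $\Gamma(t_1,t_{a+1})=0$ and $\Gamma(t_{a+1},t_{b+1})=(a+b)\omega_{ab}/n$. The other claims about $t_1$ are immediate.

\emph{Step 2: eliminating $t_k$ for $k>n$.} Expanding the logarithm gives
\[
\omega_{ab}=\sum_\bk\frac{N_\bk(a)}{l(\bk)}\,t_\bk,
\]
where $\bk$ runs over all sequences with sum $a+b$ and entries at least $2$. If $a+b\leq n$, these all belong to $I_{a+b}$ and $N_\bk(n)=0$, which proves \eqref{Eq Gamma}.

Suppose $a+b>n$. Since $\Phi_n=\Pi$, we have $\Phi_n(z(v))=v^n$, so $\omega_{n,a+b-n}=0$. Subtracting this from $\omega_{ab}$ replaces $N_\bk(a)$ by $N_\bk(a)-N_\bk(n)$. We claim that the difference vanishes if some entry, say $k_1$, exceeds $n$. Choose any exponents $1\leq e_i\leq k_i-1$ for $i\geq2$. For $u\in\{a,n\}$, the number $e_1=u-\sum_{i\geq2}e_i$ satisfies
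\[
1\leq k_1-b=a-\sum_{i\geq2}k_i\leq e_1\leq n\leq k_1-1.
\]
Hence $N_\bk(a)=N_\bk(n)=\prod_{i\geq2}(k_i-1)$, and \eqref{Eq Gamma} follows.

A product of symmetric unimodal polynomials with non-negative coefficients is symmetric and unimodal. So $N_\bk(u)$ is a non-increasing function of $|u-(a+b)/2|$. Since $\max(a,b)<n$, we get $N_\bk(a)\geq N_\bk(n)$.

\emph{Step 3: the drift.} Put $\sigma=a/n$ and $S_k=\sum_j(z-\lambda_j)^{-k}$. Direct differentiation gives
\[
H\Pi^\sigma=\frac\sigma2\big((\sigma-1)S_2-\theta(S_1^2-S_2)\big)\Pi^\sigma,\qquad
\partial_z(S_1\Pi^\sigma)=(\sigma S_1^2-S_2)\Pi^\sigma.
\]
A derivative has no residue, so inside a residue we may replace $S_2$ by $\sigma S_1^2$. With \eqref{Eq t} and $S_1=nw'(z)/w(z)$, this yields
\[
Ht_{a+1}=\frac{(1-\sigma)(\theta+\sigma)}{2n}\,[z^{-1}]\,S_1^2\Pi^\sigma
=\frac{(n-a)(\theta+\sigma)}2\,[w^{1-a}]\,\frac1{z'(w)}.
\]
Since $z'(w)=1-\sum_{k\geq2}(k-1)t_kw^{-k}$, this is \eqref{Eq Ht}.
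\end{proof}

\begin{cor}\label{Cor cone}
The cone $\cC$ contains all the power sums and is stable under products and under $\Gamma$. Moreover $H=H_0+(\beta+2/n)H_1$, where $H_0$ and $H_1$ do not depend on $\beta$ and preserve $\cC$.
\end{cor}

\begin{proof}
By the chain rule,
\[
\Gamma(f,h)=\sum_{k,l\leq n}\Gamma(t_k,t_l)\,\partial_{t_k}f\,\partial_{t_l}h,\qquad
H=\frac12\sum_{k,l\leq n}\Gamma(t_k,t_l)\,\partial_{t_k}\partial_{t_l}+\sum_{k\leq n}(Ht_k)\,\partial_{t_k}.
\]
So Proposition \ref{Prop flat} gives the claims about $\Gamma$ and $H$. By \eqref{Eq trace}, $p_1=nt_1$ and $p_3=n(t_1^3+6t_1t_2+3t_3)$, where $t_3=0$ if $n=2$ by \eqref{Eq t}. Both lie in $\cC$, and $p_{k+1}=\Gamma(p_3,p_k)/(3k)$ gives the other power sums by induction.
\end{proof}

\section{Isomorphisms for $\beta$-Dyson's Brownian motion}\label{Sec iso}

\subsection{The positive BFS-Dynkin isomorphism}

Let $\xi\in\cW$ and $0=x_0<x_1<\dots<x_m$. Let $f=(f_1,\dots,f_m)$, with $f_k\in\cS$ homogeneous of degree $\nu_k$. For $\ba\in\N^m$, the quantities \eqref{Eq coef} become
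\[
c_\ba=\frac{H^{a_1}}{a_1!}\Big(f_1\frac{H^{a_2}}{a_2!}\Big(f_2\cdots\frac{H^{a_m}}{a_m!}f_m\Big)\Big),\qquad
b_k=\sum_{l\geq k}(\nu_l-2a_l).
\]
Define a measure on families of Brownian paths by the finite sum
\begin{equation}\label{Eq mu}
\mu_+^{f,\xi}=\sum_\ba c_\ba(\xi)\bigotimes_{k=1}^m\big(\mu^{x_k,x_k}_{>x_{k-1}}\big)^{\otimes a_k}\otimes\big(\check\mu^{x_{k-1},x_k}\big)^{\otimes b_k}.
\end{equation}

\begin{thm}\label{Thm main}
Let $n\geq2$.
\begin{enumerate}
\item For $\beta>-2/n$ and every bounded measurable functional $F$ on $C(\R_+)$,
\begin{equation}\label{Eq main}
\Big\langle\prod_{k=1}^mf_k(\lambda(x_k))\,F\big(\tfrac12p_2(\lambda)\big)\Big\rangle^\xi
=\int\big\langle F\big(\tfrac12p_2(\lambda)+L(\Upsilon)\big)\big\rangle^\xi\,\mu_+^{f,\xi}(d\Upsilon).
\end{equation}
If $\xi=0$, then $\frac12p_2(\lambda)$ has the law of $L(\mathcal L^{d/2}_{\R_+})$.
\item Assume that all $f_k\in\cC$ and that $t_1(\xi),\dots,t_n(\xi)\geq0$. This holds in particular if the $f_k$ are products of power sums and $\xi=0$. Then each $c_\ba(\xi)$ is a polynomial in $\beta+2/n$ with non-negative coefficients. Hence $\mu_+^{f,\xi}$ is a positive measure for every $\beta\geq-2/n$.
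\item If $f_k=p_{\nu_k}$ and $|\nu|$ is even, then $\mu^{\nu,x_1,\dots,x_m}\simeq\mu_+^{f,0}$ for every real $\beta$. The images under $L$ of the measures $\mu^{\nu,x_1,\dots,x_m}$ are all positive if and only if $\beta\geq-2/n$.
\end{enumerate}
\end{thm}

\begin{rmk}
By \eqref{Eq t}, the condition on $\xi$ holds for $(s,\dots,s)$ and for $(s,0,\dots,0)$ when $s\geq0$. It is necessary for positivity on all of $\cC$: for $m=1$ and $f_1=t_j$, the total mass tends to $t_j(\xi)$ as $x_1\to0$.
\end{rmk}

\begin{rmk}
It matters that $n$ is an integer. The polynomials $P_\nu$ make sense for real $n$, but the coefficient of $\theta^2\Y_{11}^2$ in $P_{(4)}$ is $n(n-1)(2n-3)$. So positivity fails for $1<n<3/2$ and large $\beta$.
\end{rmk}

As in \cite{Lupu}, we prove the identity by treating $F_\chi$ as a change of measure. Positivity will follow from Corollary \ref{Cor cone}. For sharpness we need one more lemma.

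\begin{lemma}\label{Lem sharp}
If $\beta<-2/n$, then $(e^Hp_{2k})(0)<0$ for some $k\geq1$.
\end{lemma}

\begin{proof}
The assumption means that $d<1$. If $d<0$, take $k=1$. Otherwise $\beta\geq-2/(n-1)\geq-4/n$, so $Ht_j\in\cC$ for $3\leq j\leq n$ by \eqref{Eq Ht}. For a monomial $h$ in $t_3,\dots,t_n$ of degree $q$ in $\lambda$, Proposition \ref{Prop flat} gives
\[
H(t_2^ih)=t_2^iHh+\frac i{2n}\big(d-1+2(i-1)+2q\big)t_2^{i-1}h.
\]
Thus $H$ sends every monomial in $t_2,\dots,t_n$, except $t_2$ itself, to a non-negative combination of such monomials, while $Ht_2<0$.

The polynomial $\tilde p_j=\sum_i(\lambda_i-t_1)^j$ is obtained from $p_j$ by setting $t_1=0$, because $t_2,\dots,t_n$ are translation invariant. So it lies in $\cC$. For $j\geq1$ it follows that $H^{j-1}\tilde p_{2j}$ is a non-negative multiple of $t_2$, and $(e^H\tilde p_{2j})(0)\leq0$. For $j=1$ this value is $d-1$. Now expand $p_{2k}=\sum_j\binom{2k}jt_1^{2k-j}\tilde p_j$. The operator $e^H$ acts separately on the two factors of each term. Keeping only $j=0$ and $j=2$, we get
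\[
(e^Hp_{2k})(0)\leq(2k-1)!!\,n^{1-k}\big(1+k(d-1)\big),
\]
which is negative for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm main}]
(1) It suffices to take $F=F_\chi$. On the union of $\{x_0,\dots,x_m\}$ and the support of $\chi$, the process $\lambda$ is a chain. By Lemma \ref{Lem chain}(2) and (3), after biasing by $F_\chi(p_2(\lambda)/2)$ the sequence $(\lambda(x_k))_k$ is a chain whose parameters $(g_k,r_k)$ do not depend on $\beta,n,\xi$. They can therefore be read off from the scalar case, and are given by \eqref{Eq FK} with $(x,y)=(x_{k-1},x_k)$. By Lemma \ref{Lem chain}(1), the left side of \eqref{Eq main} equals
\[
\big\langle F_\chi(p_2(\lambda)/2)\big\rangle^\xi\sum_\ba c_\ba(\xi)\prod_kg_k^{a_k}r_k^{b_k}.
\]
Since $F_\chi$ turns sums into products, this is also the right side. The last claim follows from Lemma \ref{Lem chain}(2) and \eqref{Eq soup}.

(2) Apply Corollary \ref{Cor cone} to each operation in the definition of $c_\ba$.

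(3) Set $\Y_{00}=0$ and $\cY_{01}=1$. We claim that
\begin{equation}\label{Eq P}
P_\nu=\sum_\ba c_\ba(0)\prod_{l=1}^m\big(\Y_{ll}-\Y_{l-1\,l-1}\cY_{l-1\,l}^2\big)^{a_l}\,\cY_{l-1\,l}^{b_l}.
\end{equation}
The right side satisfies (P1) by Lemma \ref{Lem chain}(1). For the grading with index $k$ in (P2), the $l$-th bracket is homogeneous, of degree $2$ if $l\geq k$ and of degree $0$ otherwise. Each term thus has degree $b_k+2\sum_{l\geq k}a_l=\sum_{l\geq k}\nu_l$, and \eqref{Eq P} follows. Together with \eqref{Eq cut} it gives $\mu^{\nu,x_1,\dots,x_m}\simeq\mu_+^{f,0}$, so (2) gives positivity for $\beta\geq-2/n$. Conversely, the total mass of $\mu^{(2k),x}$ is $(2x)^k(e^Hp_{2k})(0)$, and Lemma \ref{Lem sharp} applies.
\end{proof}

\begin{cor}\label{Cor law}
Let $\beta>-2/n$, and let $f$ and $\xi$ be as in Theorem \ref{Thm main}(2).
\begin{enumerate}
\item The conditional expectation $Z$ of $\prod_kf_k(\lambda(x_k))$ given the process $p_2(\lambda)$ is a.s.\ non-negative. If $\langle Z\rangle^\xi>0$, then the law of $\frac12p_2(\lambda)$ biased by $Z$ is the law of $\frac12p_2(\lambda)+L(\Upsilon)$, where $\Upsilon$ is independent of $\lambda$ and has distribution $\mu_+^{f,\xi}/\langle Z\rangle^\xi$.
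\item Every joint cumulant of the variables $f_k(\lambda(x_k))$ is a polynomial with non-negative coefficients in $\beta+2/n$ and the increments $x_k-x_{k-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
Point (1) restates \eqref{Eq main}, whose right side is non-negative when $F\geq0$.

For (2), work with formal series in $\varepsilon_1,\dots,\varepsilon_m$ without constant term. For such a series $u_0$ with coefficients in $\cS$, the series $u_s=\log(e^{sH}e^{u_0})$ solves $\partial_su=Hu+\frac12\Gamma(u,u)$. By Corollary \ref{Cor cone} and induction on the power of $s$, if $u_0$ has non-negative coefficients in $t_1,\dots,t_n$ and $\beta+2/n$, then so has each coefficient of $u_s$. Put $U_{m+1}=0$, and let $U_k=u_{2(x_k-x_{k-1})}$ for $u_0=\varepsilon_kf_k+U_{k+1}$. By the Markov property, $U_1(\xi)$ is the generating series of the cumulants.
\end{proof}

\begin{rmk}
The stationary process with killing $K>0$ is a chain on each finite set, and its scalar version is the Ornstein-Uhlenbeck field. The same proof therefore gives \eqref{Eq main} and its positivity. In \eqref{Eq mu} one takes $\xi=0$ and $x_0=-\infty$, and weights each path of duration $s$ by $e^{-Ks}$.
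\end{rmk}

\subsection{Topological expansion}

Take $m$ oriented discs. On the boundary of the $k$-th one, mark a base point followed by $\nu_k$ disjoint arcs, called half-edges. Number the half-edges from $1$ to $|\nu|$ in this order, disc after disc. A \emph{gluing} $\mathfrak m$ pairs the half-edges and joins each pair by a ribbon, which is either straight (compatible with the orientations) or twisted. Capping the boundary components gives a map on a compact surface, possibly disconnected or non-orientable, with vertex degrees $\nu_1,\dots,\nu_m$. Let $\mathsf f(\mathfrak m)$ be its number of faces.

Attach the ribbons one at a time, in decreasing order of their smaller half-edge. Let $\eta(\mathfrak m)$ be the number of ribbons which, when attached, either leave the number of boundary components unchanged, or are twisted and decrease it. For a ribbon $e$ joining the discs $k\leq l$, put $\mathsf M_e=\Y_{kk}\prod_{k<i\leq l}\cY_{i-1\,i}$.

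\begin{thm}\label{Thm maps}
For all $\beta$ and $n$,
\[
P_\nu=\sum_{\mathfrak m}\Big(\frac\beta2\Big)^{|\nu|/2-\eta(\mathfrak m)}\Big(1-\frac\beta2\Big)^{\eta(\mathfrak m)}n^{\mathsf f(\mathfrak m)}\prod_{e\in\mathfrak m}\mathsf M_e.
\]
\end{thm}

For $\beta=2$ only the gluings without twists contribute, and for $\beta=1$ all gluings have the same prefactor. These are the usual GUE and GOE expansions.

\begin{proof}
For the grading with index $k$ in (P2), the degree of $\mathsf M_e$ is the number of ends of $e$ on the discs $k,\dots,m$. So the right side satisfies (P2), and we may set all $\cY_{k-1\,k}=1$.

Consider the Dunkl operators $D_j=\partial_j+\theta\sum_{i\neq j}(\lambda_j-\lambda_i)^{-1}(1-s_{ij})$, where $s_{ij}$ exchanges $\lambda_i$ and $\lambda_j$. By \cite{Dunkl}, they commute, $\frac12\sum_iD_i^2$ restricts to $H$ on $\cS$, and $[\frac12\sum_iD_i^2,\lambda_j]=D_j$. Hence, as operators on $\cS$,
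\[
J_k:=e^{\Y_{kk}H}p_{\nu_k}e^{-\Y_{kk}H}=\sum_j(\lambda_j+\Y_{kk}D_j)^{\nu_k}.
\]
By (P1) and the Markov property, $P_\nu=(J_1\cdots J_m1)(0)$. With $p_0=n$, the definition of $D_j$ gives
\begin{multline}\label{Eq Dunkl}
D_j\Big(\lambda_j^q\prod_ip_{q_i}\Big)=\Big(\theta\sum_{u+v=q-1}\lambda_j^up_v+(1-\theta)q\lambda_j^{q-1}\Big)\prod_ip_{q_i}\\
+\sum_iq_i\lambda_j^{q+q_i-1}\prod_{i'\neq i}p_{q_{i'}}.
\end{multline}

We expand $J_1\cdots J_m1$ while visiting the half-edges in decreasing order, one for each factor $\lambda_j+\Y_{kk}D_j$. A visited half-edge is either left open or joined to an open one. Call \emph{active} the boundary component containing the base point of the current disc. It contains the next half-edge, and no open half-edge lies between the two. Encode the current surface by $\lambda_j^q\prod_ip_{q_i}$, where $q$ counts the open half-edges on the active component. The $q_i$ count them on the other components, with the discs not yet reached left out.

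Leaving the next half-edge open multiplies the code by $\lambda_j$. Suppose instead that we join it to one of the $q$ open half-edges of the active component. Exactly one of the two possible ribbons splits that component, and as the partner varies, each splitting $u+v=q-1$ occurs once. The other ribbon leaves a single component with $q-1$ open half-edges. With the weights $\theta$ and $1-\theta$, these are the first two terms of \eqref{Eq Dunkl}. If the partner lies on another component, both ribbons merge the two components. Giving weight $\theta$ to the straight one and $1-\theta$ to the twisted one produces the last term. In all cases the ribbon also receives the factor $\Y_{kk}=\mathsf M_e$.

When a disc is finished, the sum over $j$ turns $\lambda_j^q$ into $p_q$. At the end, evaluation at $0$ keeps the configurations with no open half-edge and gives a factor $n$ for each boundary component.
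\end{proof}

\section{Electrical networks: trees, a construction for $n=3$ and a further question}\label{Sec graph}

Let $\G=(V,E)$ be a finite connected network with positive conductances and a non-zero killing measure $K$. Let $\phi$ be the GFF with covariance $G=(-\Delta_\G+K)^{-1}$. The measures $\mu^{x,y}_{\G,K}$ on random walk paths, of mass $G(x,y)$, and the loop soups $\mathcal L^\alpha_{\G,K}$ are those of \cite[Section~5.2]{Lupu}. For $\chi\in\R_+^V$, biasing $\phi$ by $F_\chi(\phi^2/2)$ replaces $K$ by $K+\chi$, and so does weighting paths by $F_\chi(L(\gamma))$. The analogue of \eqref{Eq soup} holds.

\subsection{Trees}

Suppose that $\G$ is a tree. Choose a vertex and give it as parent an auxiliary root, which the walk never visits. For $x\in V$, let $\hat\mu^x$ be the restriction of $\mu^{x,x}_{\G,K}$ to the paths avoiding $\bar x$. Let $\check\mu^x$ be the law of the walk from $x$ stopped at $\bar x$, restricted to the event that it gets there. Call their masses $g_x$ and $r_x$. By the Markov property, $\phi$ is the scalar chain with these parameters started from $0$. Let $\lambda$ be the chain with the same parameters for $\beta>-2/n$. For $\beta\geq0$ this is the field suggested in \cite[Section~5.3]{Lupu}.

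\begin{prop}\label{Prop tree}
The field $\frac12p_2(\lambda)$ has the law of $L(\mathcal L^{d/2}_{\G,K})$. For homogeneous $f_x\in\cC$, $x\in V$, the identity \eqref{Eq main} holds for $\prod_xf_x(\lambda(x))$ with the positive measure
\[
\sum_\ba c_\ba(0)\bigotimes_{x\in V}(\hat\mu^x)^{\otimes a_x}\otimes(\check\mu^x)^{\otimes b_x}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{Lem chain}(2) and the scalar case, biasing by $F_\chi(p_2(\lambda)/2)$ replaces $K$ by $K+\chi$, with normalizing constant $\E[F_\chi(\phi^2/2)]^d$. The new parameters are the integrals of $F_\chi(L(\gamma))$ against $\hat\mu^x$ and $\check\mu^x$. Apply Lemma \ref{Lem chain}(1) and Corollary \ref{Cor cone}.
\end{proof}

\subsection{Networks with cycles for $n=3$}

The hypothesis below covers, for instance, cycles of any length.

\begin{prop}\label{Prop cycle}
Let $n=3$ and $\beta>1$. Assume that removing some vertex $o$ turns $\G$ into a forest. Then there is a $\cW$-valued field $(\lambda(x))_{x\in V}$ with the following properties.
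\begin{enumerate}
\item Each pair $(\lambda(x),\lambda(y))$ has the law that Lemma \ref{Lem chain}(3) associates with the covariance $G$. It is thus a rescaled two-point marginal of $\beta$-Dyson's Brownian motion.
\item Biasing by $F_\chi(p_2(\lambda)/2)$ replaces $K$ by $K+\chi$, and $\frac12p_2(\lambda)$ has the law of $L(\mathcal L^{d/2}_{\G,K})$.
\item The identity \eqref{Eq Lupu} holds with a finite signed measure on families of random walk paths.
\end{enumerate}
\end{prop}

\begin{proof}
On $\mathbb C^3$ consider the weight $|J|^{\beta-2}$, where $J=\operatorname{Im}(\zeta_1\zeta_2\zeta_3)$. It is locally integrable for $\beta>1$. It is invariant under the compact group generated by complex conjugation and by the rotations of the $\zeta_j$ with total angle $0$. The invariant polynomials are generated by the $|\zeta_j|^2$ and $R=\operatorname{Re}(\zeta_1\zeta_2\zeta_3)$. The vector field $\mathcal V=\nabla\log|J|\cdot\nabla$ satisfies $\mathcal V|\zeta_j|^2=2$ by homogeneity, and $\mathcal VR=0$ by the Cauchy-Riemann equations. So $H'=\frac12\Delta+(\theta-1)\mathcal V$ preserves the invariant polynomials, and $H'|\zeta|^2=3\beta$.

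The proofs in Section \ref{Sec Dyson} use only this structure: a locally integrable power of the modulus of a homogeneous polynomial, whose diffusion operator preserves the invariant polynomials of a compact group. They therefore give kernels and chains on the orbit space of $\mathbb C^3$, with $3\beta$ in place of $d$. The same holds on $\R^3\times\mathbb C^3$, where the kernels $\widetilde\T_s$ are the products of these with Gaussian kernels.

Identify $(u,\zeta)\in\R^3\times\mathbb C^3$ with the Hermitian matrix $X$ with diagonal $u$ and $(X_{23},X_{31},X_{12})=\zeta/\sqrt2$. Then
\[
\Tr X^2=|u|^2+|\zeta|^2,\qquad
\Tr X^3=\sum_ju_j^3+\frac32\sum_j(\Tr X-u_j)|\zeta_j|^2+\frac3{\sqrt2}R.
\]
So $\mathcal V$ sends $\Tr X$, $\Tr X^2$, $\Tr X^3$ to $0$, $6$, $6\Tr X$. On symmetric polynomials of the eigenvalues it therefore acts as $\sum_{i<j}(\partial_i-\partial_j)/(\lambda_i-\lambda_j)$. Half the Laplacian on Hermitian matrices acts on them as $H$ with $\beta=2$. By uniqueness in Proposition \ref{Prop kernel}, taking spectra maps $\widetilde\T_s$ to $\T_s$.

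Let $G^o$ be the Green's function with zero condition at $o$, and let $h(x)=G(x,o)/G(o,o)>0$ be the probability of hitting $o$ from $x$. Let $B$ be the $\widetilde\T$-chain on the forest, started from $0$, with the parameters $(g,r)$ of the scalar field of covariance $G^o$. Put $B(o)=0$. Let $\Lambda$ be $\sqrt{G(o,o)}$ times an independent unordered G$\beta$E. Define $\lambda(x)$ as the spectrum of
\[
M(x)=h(x)\operatorname{diag}(\Lambda)+B(x).
\]

(1) Put $\sigma_{xy}=G^o(x,y)/(h(x)h(y))$. The strong Markov property gives $h(y)G^o(x,x)\geq G^o(y,x)h(x)$, so $0\leq\sigma_{xy}\leq\min(\sigma_{xx},\sigma_{yy})$. By Lemma \ref{Lem chain}(3), the pair $(B(x)/h(x),B(y)/h(y))$ has the law of the two leaves of a Y-shaped chain from $0$ with all $r=1$. Its trunk has parameter $\sigma_{xy}$, and its branches have parameters $\sigma_{xx}-\sigma_{xy}$ and $\sigma_{yy}-\sigma_{xy}$. Adding a diagonal matrix commutes with $\widetilde\T_s$. Hence $\lambda(x)/h(x)$ and $\lambda(y)/h(y)$ are distributed as the leaves of a $\T$-chain from $0$ with the same branches and with trunk $G(o,o)+\sigma_{xy}$. This proves (1), since $G(x,y)=h(x)h(y)(G(o,o)+\sigma_{xy})$.

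(2) Given $\Lambda$, the diagonal entries of $M$ are independent copies of $\phi$ conditioned on $\phi(o)=\Lambda_j$. The off-diagonal part is an independent chain. Let $G_\chi$ be the Green's function for $K+\chi$ and put $\tau=G_\chi(o,o)^{-1}-G(o,o)^{-1}$. Then $\E[F_\chi(\phi^2/2)\mid\phi(o)=s]=Z_\chi e^{-\tau s^2/2}$ for a constant $Z_\chi$. By Lemma \ref{Lem chain}(2), the bias replaces $K$ by $K+\chi$ in the conditional law given $\Lambda$, and leaves the factor $Z_\chi^{3+3\beta}e^{-\tau p_2(\Lambda)/2}$. This factor replaces $G(o,o)$ by $G_\chi(o,o)$ in the law of $\Lambda$. Since $d=3+3\beta$, the normalizing constant is
\[
Z_\chi^d\big(G_\chi(o,o)/G(o,o)\big)^{d/2}=\E[F_\chi(\phi^2/2)]^d.
\]

(3) The odd moments of $\Lambda$ vanish. So by Lemma \ref{Lem chain}(1), $\E[\prod_k\Tr M(x_k)^{\nu_k}]$ is a polynomial in $G(o,o)$, $h(x)$, $g_x$, $r_x$, with coefficients independent of $K$. Each of these variables is the mass of a path measure, and integrating $F_\chi(L(\gamma))$ against that measure gives the value of the variable for $K+\chi$. Substitute the measures for the variables and use (2).
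\end{proof}

\subsection{A further question}

The identity \eqref{Eq Lupu} determines the image of the path measure under $L$ and nothing more, and Theorem \ref{Thm main} settles the sign of that image. In algebraic terms, $P_\nu$ has non-negative coefficients in the variables used in \eqref{Eq P}. For $0\leq\beta\leq2$, Theorem \ref{Thm maps} shows that this also holds in the original variables. We have not decided this stronger property for the other values of $\beta$.

\begin{quest}
For integer $n$ and all $\beta\geq-2/n$, does $P_\nu$ have non-negative coefficients as a polynomial in the variables $\Y_{kk}$ and $\cY_{k-1\,k}$?
\end{quest}

\section*{Appendix: The first flat coordinates}

In terms of the centered power sums $\tilde p_j$,
\[
t_2=\frac{\tilde p_2}{2n},\qquad t_3=\frac{\tilde p_3}{3n},\qquad t_4=\frac{\tilde p_4}{4n}-\frac{3\tilde p_2^{\,2}}{8n^2}.
\]
For $n=4$, Proposition \ref{Prop flat} reads
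\begin{gather*}
Ht_2=\tfrac34\big(\beta+\tfrac12\big),\qquad Ht_3=0,\qquad Ht_4=\tfrac14\big(\beta+\tfrac32\big)t_2,\qquad\Gamma(t_2,t_k)=\tfrac k4t_k\quad(2\leq k\leq4),\\
\Gamma(t_3,t_3)=t_4+\tfrac12t_2^2,\qquad\Gamma(t_3,t_4)=\tfrac54t_2t_3,\qquad\Gamma(t_4,t_4)=\tfrac34t_3^2+\tfrac12t_2^3.
\end{gather*}

\end{document}
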